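# An elementary proof of the Ding–Jost–Xin Liouville theorems for minimal graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding, Jost and Xin proved two Liouville theorems for entire minimal graphs over manifolds with nonnegative Ricci curvature, Euclidean volume growth and quadratic curvature decay. We prove both at full strength using the maximum principle, integration by parts and classical comparison geometry. The proofs need no tangent cones, splitting theorem, Harnack inequality, Schauder estimates or currents.

## 1. Introduction

Let $(\Sigma,g)$ be a complete, connected, noncompact Riemannian manifold of dimension $n\ge2$, with Levi-Civita connection $D$. Fix $p\in\Sigma$, and write $\rho=d(p,\cdot)$ and $B_r=B_r(p)$. Let $\omega_n$ be the volume of the Euclidean unit ball. Throughout we assume:

- **(C1)** $\mathrm{Ric}\ge0$.
- **(C2)** $\alpha:=\lim_{r\to\infty}|B_r|/(\omega_nr^n)>0$.
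- **(C3)** $|\mathrm{Rm}|\le K\rho^{-2}$ for large $\rho$. After enlarging $K$, this holds on $\Sigma\setminus\{p\}$.

Let $u\in C^\infty(\Sigma)$ solve the minimal surface equation
$$\operatorname{div}X=0,\qquad X=\frac{Du}{W},\qquad W=\sqrt{1+|Du|^2}.$$
We prove the two main theorems of Ding, Jost and Xin [DJX, Theorems 1.1 and 1.2].

**Theorem A.** *If $u\ge-C(1+\rho)$ or $u\le C(1+\rho)$ for some constant $C$, then $u$ is constant or $\Sigma$ is isometric to $\mathbb R^n$.*

**Theorem B.** *Suppose that, for large $\rho$ and off the cut locus of $p$,*
$$\mathrm{Ric}(\xi,\xi)\ge\kappa\rho^{-2}|\xi|^2\quad\text{for all }\xi\perp D\rho,$$
*where $\kappa>(n-3)^2/4$. Then $u$ is constant, with no assumption on its growth.*

A separate construction [DJX, §6], which we do not revisit, shows that the constant in Theorem B is sharp.

### Previous proofs

The original proof of Theorem A combines an integral gradient estimate, De Giorgi–Nash–Moser theory, Schauder estimates in harmonic coordinates and Green function asymptotics. These show that the tangent cones of $\Sigma$ at infinity split off a line. Volume convergence [Co] then finishes the proof.

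The splitting is now known under weaker hypotheses.

- Ding [D1] proved it without (C3), using currents and Cheeger–Colding theory.
- Colombo, Gama, Mari and Rigoli [CGMR] proved it without (C2), with a radial lower curvature bound in place of (C3). They use a refinement of Korevaar's gradient estimate [K], heat equation methods, and a blow-down as in [CCM].

The simplest previous proof of Theorem A that I know is [CGMR] followed by the volume convergence step of [DJX].

For Theorem B I know only the original proof. It builds on the companion paper [DJX2], blows the graph down to an area-minimizing cone, and shows that this cone is asymptotically vertical.

### What is new

The contribution is the method, which works on $\Sigma$ and the graph without passing to limit spaces. It has three parts.

1. **Divergence-free transport replaces splitting and volume convergence** (§3.3). The averaged volume ratio of large balls is almost constant along $X$. It is close to $\alpha$ near $p$ and close to $1$ far away. One integration by parts forces $\alpha=1$.
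2. **A sharp gradient bound replaces Harnack and heat kernel estimates** (§§3.1–3.2). Adding a constant to Korevaar's cutoff shows that $\sup|Du|$ equals the asymptotic slope of $u$. For comparison, Ding [D2] bounds $\sup|Du|$ by a dimensional multiple of the slope under (C1) alone, provided the slope is small.
3. **First and second variation with one cutoff replace the blow-down of the graph** in Theorem B (§4).

The complete proof of Theorem A is §3. No result of [DJX] or its successors is used.

## 2. Standard facts

Unmarked integrals are taken with respect to the volume $dx$ of $\Sigma$. Positive constants $c,C$ never depend on the radii. We write $S_x$ for the unit sphere in $T_x\Sigma$, and put $\gamma_v(t)=\exp(tv)$ and $\chi_r=\min\{1,(2-\rho/r)_+\}$. See [P] for comparison geometry.

**(F1) Volume and Laplacian comparison.** In polar coordinates at any point $x$, the volume element is $j(t,v)t^{n-1}dt\,dv$. Here $j(0,v)=1$, $j$ is nonincreasing in $t$, and $j=0$ past the cut point. We have
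$$\alpha\omega_nr^n\le|B_r(x)|\le\omega_nr^n,$$
and $\alpha=1$ only for $\mathbb R^n$. Also $\Delta d(x,\cdot)\le(n-1)/d(x,\cdot)$ weakly.

**(F2) Hessian comparison.** At each point $x$, the function $\rho^2/2$ has a smooth upper support function $f$ with $|Df|=\rho$ and $D^2f\le(1+K)g$ at $x$.

To see this, let $\gamma:[0,1]\to\Sigma$ be a minimal geodesic from $p$ to $x$, and extend $w\in T_x\Sigma$ to a parallel field along it. Let $f(\exp_xw)$ be the energy $\frac12\int|c'|^2$ of the curve $c(t)=\exp_{\gamma(t)}(tw)$. First variation gives $Df(x)=\gamma'(1)$. Second variation gives
$$D^2f(w,w)=|w|^2-\int_0^1t^2\,\mathrm{Rm}(w,\gamma',\gamma',w)\,dt\le(1+K)|w|^2.$$

**(F3) Distant balls are almost Euclidean.** The injectivity radius estimate of [CGT] says that if $|\mathrm{Rm}|\le s^{-2}$ on $B_s(x)$ and $|B_s(x)|\ge\alpha\omega_ns^n$, then $\mathrm{inj}(x)\ge c(n,\alpha)s$. Hence $\mathrm{inj}(x)\ge c\rho(x)$. Rauch comparison then gives
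$$|B_s(x)|\ge\big(1-Cs^2/\rho(x)^2\big)\,\omega_ns^n\qquad\text{for }s\le c\rho(x).$$

**(F4) Liouville's theorem.** The geodesic flow preserves the measure $dv\,dx$ on the unit tangent bundle.

**(F5) Heintze–Karcher comparison [HK].** For a minimal hypersurface in a manifold with $\mathrm{Ric}\ge0$, the normal exponential map has Jacobian at most $1$ up to the first focal point. This is needed only for Theorem B.

**The graph.** Normalize $u(p)=0$, and identify the graph $M\subset\Sigma\times\mathbb R$ with $\Sigma$. Its area measure is $d\mu=W\,dx$. Its unit normal is $(-X,\Theta)$, where $\Theta=1/W$. Let $\nabla$, $\Delta_M$ and $A$ be its gradient, Laplacian and second fundamental form. The usual formulas for a minimal graph are
$$\frac{|D\phi|}{W}\le|\nabla\phi|\le|D\phi|,\qquad \Delta_M\phi=\Delta\phi-D^2\phi(X,X),\qquad|\nabla u|\le1,\qquad\Delta_Mu=0,\tag{1}$$
together with the Jacobi equation
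$$\Delta_M\Theta=-\big(|A|^2+\mathrm{Ric}(X,X)\big)\Theta\le0.\tag{2}$$
The map $x\mapsto(x,u(x))$ stretches vectors by at most $W$, so differentiating the normal gives $|DX|\le W|A|$.

Finally, let $\Phi>0$ be smooth and let $\phi$ be Lipschitz with compact support. Integration by parts and Cauchy's inequality give
$$\int\frac{-\Delta_M\Phi}{\Phi}\,\phi^2\,d\mu\le\int|\nabla\phi|^2\,d\mu.\tag{3}$$

## 3. Proof of Theorem A

### 3.1. A sharp gradient bound

The cutoff below comes from [K] and [CGMR]. The extra parameter $\sigma$ makes the bound sharp.

**Lemma 1.** $\displaystyle\ \sup_\Sigma|Du|\le a:=\liminf_{R\to\infty}\frac1R\max_{\overline B_R}(-u)$.

*Proof.* Assume $a<\infty$. Fix $b_1>b>a$ and $\varepsilon>0$ with $(1-2\varepsilon)b>a$. Let $R\to\infty$ through values for which $-u\le(1-2\varepsilon)bR$ on $\overline B_R$, and put
$$\phi=2\varepsilon-\frac{u}{bR}-\sqrt{\varepsilon^2+\frac{\rho^2}{R^2}}.$$
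Then $\phi\le1$ on $\overline B_R$ and $\phi<0$ where $\rho=R$. Also $\phi(p)=\varepsilon$, and $\phi\to\varepsilon$ pointwise as $R\to\infty$.

When differentiating at a point, we replace $\rho^2/2$ by its support function from (F2). This can only lower $\phi$, and it does not change the value at that point. Wherever $|Du|\ge b_1$, (1) and (F2) give
$$\Delta_M\phi\ge-\frac{n(1+K)}{\varepsilon R^2},\qquad|\nabla\phi|\ge\frac{|Du|/b-1}{RW}\ge\frac{c(b,b_1)}R.$$
So there is $k>0$, independent of $R$, such that $\Delta_Me^{k\phi}>0$ at all these points.

For $\sigma\ge0$, the function
$$h=W\,(e^{k\phi}-1+\sigma)$$
has a positive maximum on $\overline B_R$. If it is attained in $B_R$, then at that point (2) gives
$$\Delta_Me^{k\phi}=\Delta_M(h\Theta)=\Theta\,\Delta_Mh+h\,\Delta_M\Theta\le0.$$
Hence $W<W_1:=\sqrt{1+b_1^2}$ there. Allowing also for a maximum on the boundary, we get
$$h\le\max\Big\{W_1(e^k+\sigma),\ \sigma\max_{\rho=R}W\Big\}\quad\text{on }B_R.$$

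Taking $\sigma=0$ and $R\to\infty$ shows that $W^*:=\sup W$ is finite. For general $\sigma$ we then obtain
$$W^*(e^{k\varepsilon}-1+\sigma)\le\max\{W_1(e^k+\sigma),\ \sigma W^*\}.$$
The left side exceeds $\sigma W^*$, so it is at most $W_1(e^k+\sigma)$. Letting $\sigma\to\infty$ gives $W^*\le W_1$, that is, $|Du|\le b_1$. Since $b_1>a$ was arbitrary, the lemma follows. ∎

### 3.2. The field $X$ is almost parallel on average

Estimates of the following kind are proved in [DJX] by Moser iteration and in [CGMR] by heat equation methods. We derive them from Lemma 1, using the excess function of Abresch and Gromoll [AG].

**Lemma 2.** *If $0<L:=\sup|Du|<\infty$, then as $r\to\infty$,*
$$\int_{B_r}(L-|Du|)=o(r^n),\qquad\int_{B_r}|DX|=o(r^{n-1}).$$

*Proof.* Lemma 1, applied to $u$ and $-u$, gives points $x_\pm\in\overline B_R$ with $\pm u(x_\pm)=LR-o(R)$. In particular $\rho(x_\pm)=R-o(R)$. Put
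$$d_\pm=d(x_\pm,\cdot),\qquad f_\pm=d_\pm\pm\frac{u-u(x_\pm)}L,\qquad E=f_++f_-.$$
Since $u$ is $L$-Lipschitz, $f_\pm\ge0$. Moreover $E(p)=o(R)$. Since $E=d_++d_-+\text{const}$, it is $2$-Lipschitz, and $\Delta E\le C/R$ weakly on $B_{R/2}$. Choose $R=R(r)$ with $R/r\to\infty$ so slowly that $E(p)=o(r)$.

For $s\le3r$, let $G=\big(\int_\rho^st^{1-n}dt\big)_+$. Since $E\ge0$ and $j$ is nonincreasing,
$$\begin{aligned}\int_{S_p}E(\gamma_v(s))\,j(s,v)\,dv-n\omega_nE(p)&\le\int_{B_s}\rho^{1-n}\langle DE,D\rho\rangle\\&=-\int\langle DE,DG\rangle\le\frac CR\int G\le\frac{Cs^2}R.\end{aligned}$$
Here we tested $\Delta E\le C/R$ against truncations of $G$. Multiplying by $s^{n-1}$ and integrating gives $\int_{B_{3r}}E=o(r^{n+1})$. As $E$ is nonnegative and $2$-Lipschitz, the lower volume bound in (F1) implies
$$m:=\sup_{B_{2r}}E=o(r).$$

Almost everywhere, $\langle Df_-,Dd_-\rangle\ge1-|Du|/L\ge0$. Testing $\Delta d_-\le C/R$ against $\chi_r(m-f_-)\ge0$ gives
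$$\int_{B_r}\Big(1-\frac{|Du|}L\Big)\le\int\chi_r\langle Df_-,Dd_-\rangle\le m\Big(\frac1r+\frac CR\Big)|B_{2r}|=o(r^n).$$
This is the first estimate.

For the second, apply (3) with $\phi=\chi_r$ and $\Phi=\Theta-\inf\Theta+\delta$, where $\delta>0$. By (2), the identity $\Theta\,d\mu=dx$ and the boundedness of $W$,
$$\int_{B_r}\frac{|A|^2}\Phi\le Cr^{n-2},\qquad\text{hence}\qquad\Big(\int_{B_r}|A|\Big)^2\le Cr^{n-2}\int_{B_r}\Phi.$$
Let $\delta\to0$. Since $\Theta-\inf\Theta\le L-|Du|$, the first estimate gives $\int_{B_r}|A|=o(r^{n-1})$. Finally, $|DX|\le W|A|\le C|A|$. ∎

### 3.3. Transporting the volume ratio

Let $u$ be a nonconstant solution as in Theorem A. Lemma 1, applied to $u$ or $-u$, gives $0<L<\infty$. Suppose that $\Sigma$ is not Euclidean, so that $\delta:=(1-\alpha)/4>0$.

Consider the averaged volume ratio at scale $r$:
$$V(x)=\frac{n+1}{\omega_nr^{n+1}}\int_0^r|B_s(x)|\,ds=\frac{n+1}{\omega_nr^{n+1}}\int\big(r-d(x,y)\big)_+\,dy.$$
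It is $(n+1)/r$-Lipschitz, and $V(p)\to\alpha=1-4\delta$ as $r\to\infty$. By (F3) there is $\Lambda$, independent of $r$, such that $V\ge1-\delta$ outside $B_{\Lambda r}$. So for large $r$, the function $F=(1-\delta-V)_+$ satisfies
$$F=0\ \text{ outside }B_{\Lambda r},\qquad F\ge\delta\ \text{ on }B_{\delta r/(n+1)}.\tag{4}$$

Next we differentiate $V$ along $X$. Testing $\operatorname{div}X=0$ against $(r-d(x,\cdot))_+$ gives
$$\int_{B_r(x)}\langle X(y),D_yd(x,y)\rangle\,dy=0.$$
We may therefore add this term and write, for almost every $x$,
$$\langle X,DV\rangle(x)=-\frac{n+1}{\omega_nr^{n+1}}\int_{B_r(x)}\Big[\langle X(x),D_xd\rangle+\langle X(y),D_yd\rangle\Big]\,dy.$$
If $y=\gamma_v(t)$ comes before the cut point, the bracket equals
$$\langle X,\gamma_v'\rangle\Big|_0^t=\int_0^t\langle D_{\gamma_v'}X,\gamma_v'\rangle\,ds.$$
Polar coordinates and $j\le1$ now give
$$|\langle X,DV\rangle|(x)\le\frac Cr\int_0^r\!\int_{S_x}|DX|(\gamma_v(s))\,dv\,ds.$$
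Integrate over $x\in B_{\Lambda r}$. By (F4) and Lemma 2,
$$\int_{B_{\Lambda r}}|\langle X,DV\rangle|\le C\int_{B_{(\Lambda+1)r}}|DX|=o(r^{n-1}).$$

Finally, test $\operatorname{div}X=0$ against the compactly supported Lipschitz function $uF$:
$$\int F\,\frac{|Du|^2}W=-\int u\,\langle X,DF\rangle\le L\Lambda r\int_{B_{\Lambda r}}|\langle X,DV\rangle|=o(r^n).$$
By (4) and the first estimate of Lemma 2, the left side is at least $cr^n$ for large $r$. This contradiction proves Theorem A. ∎

Averaging along geodesics by (F4) is a device of Colding [Co]. Flows of divergence-free, almost parallel fields are used to compare distant balls by Kapovitch and Wilking [KW]. Here the test function $uF$ makes a flow unnecessary.

## 4. Proof of Theorem B

We need an approximate position vector on large annuli. The Green function asymptotics of [CM], as quoted in [DJX], provide one. We give a direct construction in §5.

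**Lemma 3.** *Given $\Lambda>1$ and $\varepsilon\in(0,1)$, for all large $R$ there is a smooth vector field $Z$ on $\{R\le\rho\le\Lambda R\}$ with*
$$|DZ-\mathrm{Id}|\le\varepsilon,\qquad|Z-\rho D\rho|\le\varepsilon\rho\quad\text{a.e.}$$

Suppose that $u$ is nonconstant. Since $\kappa>0$, $\Sigma$ is not Euclidean, so $\sup|Du|=\infty$ by Theorem A. By Lemma 1, $R^{-1}\max_{\overline B_R}(\pm u)\to\infty$ for both signs.

Fix a large $\Lambda$ and a small $\varepsilon$, and put $H=\Lambda R$. Take $R$ so large that
$$u(\overline B_R)\supset[-H,H],$$
and so that the Ricci hypothesis and the conclusion of Lemma 3 hold on $\{R\le\rho\le2H\}$. In this section, $c$ and $C$ are independent of $R$, $\Lambda$ and $\varepsilon$.

**Step 1: area bounds.** We claim that
$$\mu\{\rho<s,\ |u|<3H\}\le CHs^{n-1}\qquad(0<s\le2H),\tag{5}$$
$$\mu\{\rho<s,\ |u|<2H\}\ge cHs^{n-1}\qquad(3R\le s\le H).\tag{6}$$

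For (5), test $\operatorname{div}X=0$ against $\chi_s\bar u$, where $\bar u$ is $u$ truncated at $\pm3H$. This gives
$$\int_{B_s\cap\{|u|<3H\}}\frac{|Du|^2}W\le\frac{3H}s|B_{2s}|.$$
Now use $W\le|Du|^2/W+1$.

For (6) we use a tube argument (compare [D3]). Every point of $B_{s/3}\times[-H,H]$ is at distance less than $2s/3$ from $M$, because its height is attained by $u$ on $\overline B_R$. Its nearest point on $M$ therefore lies in $\{\rho<s,\ |u|<2H\}$. By (F5),
$$2H\,|B_{s/3}|\le\frac{4s}3\,\mu\{\rho<s,\ |u|<2H\},$$
and (6) follows from (F1).

**Step 2: the cutoff.** Let $\zeta=\chi(\rho)\tau(u)$, where $\chi$ and $\tau$ are the following trapezoidal cutoffs:

- $\chi=1$ on $[2R,H]$, and $\chi=0$ outside $[R,2H]$.
- $\tau=1$ on $[-2H,2H]$, and $\tau=0$ outside $[-3H,3H]$.

Put $d\lambda=H^{-1}\rho^{1-n}d\mu$ and $I=\int\zeta^2d\lambda$. By (5), each shell $\{s/2\le\rho<s,\ |u|<3H\}$ with $s\le2H$ has $\lambda$-measure at most $C$. Also
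$$\rho|\nabla\zeta|\le2\cdot\mathbf 1_{\{R<\rho<2R\}}+2\rho/H\quad\text{a.e.}$$
Summing a geometric series over dyadic shells gives
$$\int\big(\rho|\nabla\zeta|+\rho^2|\nabla\zeta|^2\big)\,d\lambda\le C.\tag{7}$$

By (5) and (6), there is a constant $N$ such that each shell $\{s/N\le\rho<s,\ |u|<2H\}$ with $3R\le s\le H$ has $\lambda$-measure at least $c$. Counting disjoint shells on which $\zeta=1$ gives
$$I\ge c\log\Lambda-C.\tag{8}$$

**Step 3: first variation.** Put $\beta=\big(\Theta^2+\langle X,D\rho\rangle^2\big)^{1/2}\le1$. Regard $Z$ as a horizontal field on $\Sigma\times\mathbb R$. By Lemma 3,
$$\operatorname{div}_MZ=\operatorname{div}Z-\langle D_XZ,X\rangle=n-1+\Theta^2+O(\varepsilon),$$
$$\langle\nabla\rho,Z\rangle=\rho\,\big(1-\langle X,D\rho\rangle^2+O(\varepsilon)\big).$$
Consequently,
$$\rho^{n-1}\operatorname{div}_M(\rho^{1-n}Z)=\Theta^2+(n-1)\langle X,D\rho\rangle^2+O(\varepsilon)\ge\beta^2-C\varepsilon.$$
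These formulas hold $\mu$-almost everywhere, since $d\mu=W\,dx$ gives no mass to the cut locus. Minimality gives $\int\operatorname{div}_M(\zeta^2\rho^{1-n}Z)\,d\mu=0$. With (7), this yields
$$\int\beta^2\zeta^2\,d\lambda\le C\varepsilon I+C.\tag{9}$$

**Step 4: second variation.** The component of $X$ orthogonal to $D\rho$ has squared length $1-\beta^2$. The radial component has length at most $\beta$. The Ricci hypothesis and (C3) therefore give
$$\rho^2\,\mathrm{Ric}(X,X)\ge\kappa-C\beta.$$
Apply (3) with $\Phi=\Theta$ and $\phi=\rho^{(3-n)/2}\zeta$, the same power of $\rho$ as in [DJX]. By (2) and (7),
$$\kappa I-C\int\beta\zeta^2\,d\lambda\le\int\Big(\frac{|n-3|}2\,\zeta+\rho|\nabla\zeta|\Big)^2d\lambda\le\frac{(n-3)^2}4\,I+C.$$
Divide by $I$, and use Cauchy–Schwarz and (9):
$$\kappa\le\frac{(n-3)^2}4+C\sqrt{\varepsilon+\frac1I}+\frac CI.$$
By (8), letting $\Lambda\to\infty$ and $\varepsilon\to0$ gives $\kappa\le(n-3)^2/4$. This contradiction proves Theorem B. ∎

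## 5. Proof of Lemma 3

We show that the derivative of $Y=\rho D\rho$ is close to the identity on average, and then mollify $Y$.

**Step 1: the average estimate.** By (F2), $\rho^2/2$ is locally semiconcave. So $DY$ is a measure with nonpositive singular part, and we may write
$$\mathrm{Id}\,dx-DY=T\,dx+T_s,\qquad T_s\ge0,\qquad T\ge-K\,\mathrm{Id}.$$
Off the cut locus, $T$ is smooth and
$$q:=\operatorname{tr}T=-t\,\partial_t\log j\ge0$$
in polar coordinates at $p$. In particular $|T|\le C(1+q)$. We claim that
$$\int_{B_r}|T|+|T_s|(B_r)=o(r^n).\tag{10}$$

For the singular part, take a smooth compactly supported function $\psi\ge0$ with $\psi=1$ on $[0,1]$. Integration by parts gives
$$\operatorname{tr}T_s(B_r)\le\int\psi(\rho/r)\,\big(q\,dx+d\operatorname{tr}T_s\big)=\int\Big(n\psi(\rho/r)+\frac\rho r\psi'(\rho/r)\Big).$$
By (C2), the right side divided by $r^n$ tends to $\alpha n\omega_n\int_0^\infty(t^n\psi)'\,dt=0$.

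For the absolutely continuous part, we have
$$r^{-n}\int_{B_r}|T|\le\int_{S_p}m_r(v)\,dv,\qquad m_r(v):=\frac1r\int_0^r|T|\,j\,dt.$$
Since $qj=-t\,\partial_tj$ before the cut point, integration by parts gives $m_r(v)\le Cr^{-1}\int_0^rj\,dt$. Thus $m_r(v)$ is bounded, and it tends to $0$ if $j(t,v)\to0$.

Otherwise $\gamma_v$ is a ray and $\int_0^\infty q\,dt/t<\infty$. The traced Riccati equation along this ray reads
$$(tq)'=|T|^2+t^2\,\mathrm{Ric}(\gamma_v',\gamma_v')\ge|T|^2.$$
In particular $tq$ is nondecreasing, and
$$\frac1r\int_0^r|T|^2dt\le q(r)\le2\int_r^{2r}\frac qt\,dt\longrightarrow0.$$
So $m_r(v)\to0$ in this case too. Dominated convergence proves (10).

**Step 2: mollification.** Put $\eta=\varepsilon/4$ and $\ell=\delta R$, where $\delta>0$ is small in terms of $\eta$, $\Lambda$ and $\Sigma$. Consider points $x$ with $\eta R/2<\rho(x)<2\Lambda R$. By (F3) we may assume $\ell<\frac12\min\{\mathrm{inj}(x),\rho(x)\}$. Then $|\mathrm{Rm}|\le k:=16K/(\eta R)^2$ on $B_\ell(x)$, and we may assume that $k\ell^2$ is small. Define
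$$Z(x)=\int_{T_x\Sigma}\varphi(v)\,P_v^{-1}Y(\exp_xv)\,dv.$$
Here $P_v$ is parallel transport along $s\mapsto\exp_x(sv)$, $0\le s\le1$. The function $\varphi\le C\ell^{-n}$ is a smooth radial probability density supported in $\{|v|<\ell\}$. This is an integral operator with a smooth kernel, so $Z$ is smooth. Also $|Z|\le\rho+\ell\le2\rho$.

To differentiate in a unit direction $w$, move $x$ while keeping $v$ parallel. The resulting Jacobi field has $J(0)=w$ and $J'(0)=0$, so $|P_v^{-1}J(1)-w|\le Ck\ell^2$. Differentiating the parallel transport produces an integral of curvature along the geodesic, which is a linear map $Q_v$ of norm at most $Ck\ell$. Thus
$$D_wZ=\int\varphi(v)\,\big(P_v^{-1}D_{J(1)}Y+Q_vY\big)\,dv.$$
This identity is first obtained with a smooth field in place of $Y$. It extends to our $Y$ because both sides pair $Y$ and $DY$ with smooth compactly supported kernels.

The Jacobian of $\exp_x$ is comparable to $1$ on $\{|v|<\ell\}$, and $|Y|\le3\Lambda R$ on $B_\ell(x)$. Therefore
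$$|DZ-\mathrm{Id}|\le\frac C{(\delta R)^n}\Big(\int_{B_{3\Lambda R}}|T|+|T_s|(B_{3\Lambda R})\Big)+\frac{C\Lambda\delta}{\eta^2}.$$
Choose first $\delta$ small and then $R$ large. By (10), we obtain $|DZ-\mathrm{Id}|\le\eta$.

Finally, let $R\le\rho(x)\le\Lambda R$, with $x$ off the cut locus, and let $\gamma$ be the unit-speed minimal geodesic from $p$ to $x$. The field $Z(\gamma(t))-t\gamma'(t)$ has length at most $3\eta R$ at $t=\eta R$. Its covariant derivative has length at most $\eta$ from then on. Hence $|Z-\rho D\rho|\le4\eta\rho=\varepsilon\rho$ at $x$. ∎

## References

[AG] U. Abresch, D. Gromoll, *On complete manifolds with nonnegative Ricci curvature*, J. Amer. Math. Soc. 3 (1990), 355–374.

[CCM] J. Cheeger, T. H. Colding, W. P. Minicozzi II, *Linear growth harmonic functions on complete manifolds with nonnegative Ricci curvature*, Geom. Funct. Anal. 5 (1995), 948–954.

[CGT] J. Cheeger, M. Gromov, M. Taylor, *Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds*, J. Differential Geom. 17 (1982), 15–53.

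[Co] T. H. Colding, *Ricci curvature and volume convergence*, Ann. of Math. 145 (1997), 477–501.

[CM] T. H. Colding, W. P. Minicozzi II, *Large scale behavior of kernels of Schrödinger operators*, Amer. J. Math. 119 (1997), 1355–1398.

[CGMR] G. Colombo, E. S. Gama, L. Mari, M. Rigoli, *Nonnegative Ricci curvature and minimal graphs with linear growth*, Anal. PDE 17 (2024), 2275–2310.

[D1] Q. Ding, *Poincaré inequality on minimal graphs over manifolds and applications*, arXiv:2111.04458.

[D2] Q. Ding, *Liouville theorem for minimal graphs over manifolds of nonnegative Ricci curvature*, Anal. PDE 18 (2025), 2537–2550.

[D3] Q. Ding, *Area-minimizing hypersurfaces in manifolds of Ricci curvature bounded below*, J. Reine Angew. Math. 798 (2023), 193–236.

[DJX] Q. Ding, J. Jost, Y. L. Xin, *Minimal graphic functions on manifolds of nonnegative Ricci curvature*, Comm. Pure Appl. Math. 69 (2016), 323–371; arXiv:1310.2048.

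[DJX2] Q. Ding, J. Jost, Y. L. Xin, *Existence and non-existence of area-minimizing hypersurfaces in manifolds of non-negative Ricci curvature*, arXiv:1308.4963.

[HK] E. Heintze, H. Karcher, *A general comparison theorem with applications to volume estimates for submanifolds*, Ann. Sci. École Norm. Sup. 11 (1978), 451–470.

[KW] V. Kapovitch, B. Wilking, *Structure of fundamental groups of manifolds with Ricci curvature bounded below*, arXiv:1105.5955.

[K] N. Korevaar, *An easy proof of the interior gradient bound for solutions to the prescribed mean curvature equation*, Proc. Sympos. Pure Math. 45, Part 2 (1986), 81–89.

[P] P. Petersen, *Riemannian Geometry*, 3rd ed., Springer, 2016.
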